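\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Gid}{G^{\mathrm{id}}}
\newcommand{\GB}{G^{\mathrm{Bog}}}
\newcommand{\Zc}{Z_{\mathrm{c}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the trace norm approximation for the Gibbs state of the mean-field Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
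Deuchert, Nam and Napi\'orkowski showed that, at temperatures of the order of the critical one, the grand canonical Gibbs state of the homogeneous mean-field Bose gas is close in trace norm to a mixture of products of coherent states and Bogoliubov Gibbs states. We give a short proof of this theorem. The Golden--Thompson inequality, used as in recent work of Liang on classical field limits, reduces the lower bound for the free energy to an expectation in the ideal gas. We evaluate this expectation with one Taylor expansion around the condensate. No correlation inequality or other a priori estimate for the interacting state is needed. The argument covers both phases and the critical window, improves the error from $N^{-1/48}$ to $N^{-1/12}$, and removes a moment condition on the interaction.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main result}

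\subsection{Background and summary}

Bogoliubov's theory \cite{Bog} describes a weakly interacting Bose gas by a classical amplitude for the condensate and a quadratic Hamiltonian for the remaining particles. Lee and Yang \cite{LY} proposed that this picture survives when a finite fraction of the particles is thermally excited, provided the quadratic Hamiltonian is built from the condensate density at the given temperature.

In the mean-field limit, Seiringer \cite{Sei} justified the Bogoliubov excitation spectrum, and Lewin, Nam, Serfaty and Solovej \cite{LNSS} approximated the Gibbs state at low temperature. At stronger coupling and close to the critical point, the gas is instead governed by a nonlinear classical field theory \cite{LNR,FKSS}. The mean-field version of Lee and Yang's prediction was proved by Deuchert, Nam and Napi\'orkowski \cite[Theorem~1]{DNN}. For an expected number of $N$ particles and inverse temperature $\beta\sim N^{-2/3}$, they approximate the Gibbs state by an explicit state, with an error of order $N^{-1/48}$ in trace norm. Their theorem is the starting point of the recent study of counting statistics in \cite{DNR}. We are not aware of another proof of it.

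The hard part of \cite{DNN} is a lower bound for the free energy with an error $o(N^{2/3})$. It is obtained by showing that the terms neglected in Bogoliubov theory are small \emph{in the interacting Gibbs state}. This takes first moment bounds for a family of perturbed Gibbs states, bounds for the chemical potential, and a correlation inequality that rests on an infinite-dimensional extension of Stahl's theorem \cite{Stahl}. A c-number substitution then completes the argument.

In this paper we prove the theorem without these ingredients. Every expectation that we estimate is taken either in the ideal gas or in the explicit approximating state.

Our method is closest to that of Liang \cite[Section~3]{Lia1}, \cite{Lia2}, who derives nonlinear Gibbs measures from Bose gases without a condensate. We take two ideas from his work. One is to bound the partition function with the Golden--Thompson inequality and then write the free Gibbs state as a Gaussian mixture of coherent states. The other is to use the same mixture to bound the relative entropy of a trial state. The reduction to free energy bounds via Pinsker's inequality is as in \cite{DNN}, and the form of the trial state goes back to Boccato, Deuchert and Stocker \cite{BDS}. What we add is the treatment of the condensate. It calls for a suitably centered interaction and, since the relative partition function can now tend to zero, for an expansion with a small \emph{relative} error.

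\subsubsection*{Notation}
We use $A\lesssim B$ for $A\le CB$, where $C$ depends only on the potential $v$ and the number $\kappa$ in Theorem~\ref{thm:main}, and $A\sim B$ for $A\lesssim B\lesssim A$. Throughout, $N$ is large. The trace norm is $\|\cdot\|_1$, and $|A|^2=A^*A$ for operators.

\subsection{The many-body quantum model}

Let $\Lambda=[0,1]^3$ be the unit torus, $\Lambda^*=2\pi\mathbb{Z}^3$ and $\Lambda_+^*=\Lambda^*\setminus\{0\}$. On the bosonic Fock space $\mathscr{F}$ over $L^2(\Lambda)$, let $a_p$ be the annihilation operator of the plane wave $e^{\mathrm{i}p\cdot x}$, and let $\cN=\sum_p a_p^*a_p$. The Hamiltonian and its Gibbs state are
\begin{equation}\label{eq:H}
\mathcal{H}_N=\bigoplus_{n\ge0}\Big(\sum_{i=1}^n-\Delta_i+\frac1N\sum_{1\le i<j\le n}v(x_i-x_j)\Big),
\qquad
G_{\beta,N}=\frac{e^{-\beta(\mathcal{H}_N-\mu_{\beta,N}\cN)}}{\Tr e^{-\beta(\mathcal{H}_N-\mu_{\beta,N}\cN)}},
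\end{equation}
where $v(x)=\sum_{p\in\Lambda^*}\hat v(p)e^{\mathrm{i}p\cdot x}$ and $\mu_{\beta,N}$ is fixed by $\Tr[\cN G_{\beta,N}]=N$.

\subsubsection*{The ideal Bose gas}
Define $\mu_0<0$, $h_p$, $n_p$ and the ideal condensate number $N_0\le N$ by
\begin{equation}
h_p=p^2-\mu_0,\qquad n_p=\frac1{e^{\beta h_p}-1},\qquad \sum_{p\in\Lambda^*}n_p=N,\qquad N_0=n_0 .
\end{equation}
The Gibbs state of the ideal gas is $\Gid=e^{-K}/\Tr e^{-K}$ with $K=\beta\sum_ph_pa_p^*a_p$. For $p\neq0$ we have $n_p\le(\beta p^2)^{-1}$. Hence, if $\beta\sim N^{-2/3}$,
\begin{equation}\label{eq:n2}
\sup_{p\in\Lambda_+^*}n_p\lesssim N^{2/3}\qquad\text{and}\qquad\sum_{p\in\Lambda_+^*}n_p^2\lesssim N^{4/3}.
\end{equation}

\subsection{Coherent states and Bogoliubov theory}

We split $\mathscr{F}\cong\mathscr{F}_0\otimes\mathscr{F}_+$ into the zero mode and the other modes, and denote by $\Gid_+$ the restriction of $\Gid$ to $\mathscr{F}_+$. For $z\in\mathbb{C}$, let $|z\rangle\in\mathscr{F}_0$ be the normalized coherent state with $a_0|z\rangle=z|z\rangle$. The measure $\mathrm{d}z$ is Lebesgue measure on $\mathbb{C}$ divided by $\pi$. In the number basis $|j\rangle$ of a single mode one computes, for $n>0$,
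\begin{equation}\label{eq:onemode}
\int_{\mathbb{C}}|z\rangle\langle z|\,\frac{e^{-|z|^2/n}}{n}\de z=\sum_{j\ge0}\frac{n^j}{(1+n)^{j+1}}|j\rangle\langle j| .
\end{equation}
This is the Glauber--Sudarshan representation of a thermal state \cite{Gla,Sud}. In particular,
\begin{equation}\label{eq:idealmix}
\Gid=\int_{\mathbb{C}}|z\rangle\langle z|\otimes\Gid_+\;g_0(z)\de z,\qquad g_0(z)=N_0^{-1}e^{-|z|^2/N_0}.
\end{equation}
The approximating state is obtained by changing both $\Gid_+$ and $g_0$ in this formula.

With $w_p=\hat v(p)N_0/N$ and $\theta=z/|z|$, the Bogoliubov Hamiltonian on $\mathscr{F}_+$ is
\begin{equation}\label{eq:HBog}
\mathcal{H}^{\mathrm{Bog}}(z)=\sum_{p\in\Lambda_+^*}\Big[(h_p+w_p)a_p^*a_p+\frac{w_p}2\big(\theta^2a_p^*a_{-p}^*+\bar\theta^2a_pa_{-p}\big)\Big].
\end{equation}
We recall its standard diagonalization \cite{Bog,NNS}. It is unitarily equivalent to\footnote{The displayed formula for the dispersion relation in \cite{DNN} has the misprint $\hat v(0)$ for $\hat v(p)$. The Hamiltonian \eqref{eq:HBog}, which defines the state, is the same as there.}
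\begin{equation}\label{eq:diag}
E_0+\sum_{p\in\Lambda_+^*}\eps_pa_p^*a_p,\qquad\eps_p=\sqrt{h_p(h_p+2w_p)},\qquad E_0=-\frac12\sum_{p\in\Lambda_+^*}(h_p+w_p-\eps_p)\le0 .
\end{equation}
Its Gibbs state $\GB(z)$ at inverse temperature $\beta$ is quasi-free and centered, with
\begin{equation}\label{eq:twopoint}
\Tr[a_p^*a_q\GB(z)]=\delta_{p,q}\gamma_p,\qquad\Tr[a_pa_q\GB(z)]=\delta_{p,-q}\theta^2\alpha_p,
\end{equation}
where
\begin{equation}\label{eq:gammaalpha}
\gamma_p+\frac12=\frac{h_p+w_p}{2\eps_p}\coth\frac{\beta\eps_p}2,\qquad\alpha_p=-\frac{w_p}{2\eps_p}\coth\frac{\beta\eps_p}2 .
\end{equation}
The condensate is described by the probability density
\begin{equation}\label{eq:g}
g(z)\propto\exp\Big(-\beta\Big(\frac{\hat v(0)}{2N}|z|^4-\mu^{\mathrm{BEC}}|z|^2\Big)\Big),
\qquad
\int_{\mathbb{C}}|z|^2g(z)\de z=m:=N-\sum_{p\in\Lambda_+^*}\gamma_p .
\end{equation}
The second condition determines $\mu^{\mathrm{BEC}}$. Indeed, the integral increases strictly and continuously from $0$ to $\infty$ with $\mu^{\mathrm{BEC}}$, and $m>0$ by Lemma~\ref{lem:Bog} below.

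\subsection{Main result}

\begin{theorem}[Trace norm approximation of the Gibbs state]\label{thm:main}
Let $v\ge0$ be even and periodic with $0\le\hat v\in\ell^1(\Lambda^*)$, and let $N\to\infty$ with $\beta N^{2/3}\to\kappa\in(0,\infty)$.
\begin{enumerate}[label=(\alph*)]
\item If $N_0\ge N^{2/3}$, then
\begin{equation}\label{eq:Gamma}
\|G_{\beta,N}-\Gamma_{\beta,N}\|_1\lesssim N^{-1/12},\qquad\text{where}\qquad\Gamma_{\beta,N}=\int_{\mathbb{C}}|z\rangle\langle z|\otimes\GB(z)\,g(z)\de z .
\end{equation}
\item If $N_0<N^{2/3}$, then $\|G_{\beta,N}-\Gid\|_1\lesssim N^{-1/6}$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Theorem~\ref{thm:main} contains \cite[Theorem~1]{DNN}. That result has the same approximating states, the error $N^{-1/48}$ in both cases, and the additional hypothesis $\sum_p|p|\hat v(p)<\infty$. We do not claim that our exponents are optimal.
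\item The correlation inequalities of \cite{DNN} are also used there to study reduced density matrices. Those results involve unbounded observables and are not reproved here.
\item If $v=0$, then $m=N_0$, $g=g_0$, and all states in the theorem coincide by \eqref{eq:idealmix}. From now on we assume $v\ne0$, so that $\hat v(0)=\int_\Lambda v>0$.
\end{enumerate}
\end{remark}

\subsection{Discussion of the proof of Theorem~\ref{thm:main}}

Let $S(\Gamma,\Gamma')=\Tr[\Gamma(\ln\Gamma-\ln\Gamma')]$ be the relative entropy. Besides the Gibbs variational principle, we use three classical inequalities.
\begin{itemize}
\item \emph{Pinsker's inequality} \cite{OP}: $\|\Gamma-\Gamma'\|_1^2\le2S(\Gamma,\Gamma')$ for all states $\Gamma,\Gamma'$.
\item \emph{The Golden--Thompson inequality} \cite{Gol,Tho,Rus}: $\Tr e^{-A-B}\le\Tr[e^{-A}e^{-B}]$ if $A$ and $B$ are self-adjoint, $\Tr e^{-A}<\infty$ and $B$ is bounded.
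\item \emph{Monotonicity of the relative entropy} \cite{Uhl,OP}, applied to the operation of forgetting a classical variable: for probability densities $g,g'$ on $\mathbb{C}$ and measurable families of states $\omega_z,\omega_z'$,
\begin{equation}\label{eq:mono}
S\Big(\int\omega_z\,g\de z,\int\omega_z'\,g'\de z\Big)\le\int g\ln\frac g{g'}\de z+\int S(\omega_z,\omega_z')\,g\de z .
\end{equation}
\end{itemize}

The proof starts by writing the interaction as a sum of squares. The operator $\varrho_p=\sum_ka_k^*a_{k+p}$ acts on the $n$-particle sector as multiplication by $\sum_je^{-\mathrm{i}p\cdot x_j}$, and $\varrho_0=\cN$. For a parameter $M\in\mathbb{R}$ we put
\begin{equation}\label{eq:V}
V=\frac12\sum_{p\in\Lambda^*}\lambda_p|\varrho_p-M\delta_{p,0}|^2\ge0,\qquad\lambda_p=\frac{\beta\hat v(p)}N,\qquad\lambda_0\sim\sum_{p\in\Lambda^*}\lambda_p\sim N^{-5/3},
\end{equation}
and define the free energy relative to the ideal gas by
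\begin{equation}
\cF(\Gamma)=S(\Gamma,\Gid)+\Tr[V\Gamma].
\end{equation}
Since $\sum_p\hat v(p)|\varrho_p|^2=2\sum_{i<j}v(x_i-x_j)+v(0)\cN$, there are constants $C_1,C_2\in\mathbb{R}$ with
\[
-\ln G_{\beta,N}=-\ln\Gid+V+C_1\cN+C_2 .
\]
Thus $S(\Gamma,G_{\beta,N})=\cF(\Gamma)+C_1N+C_2$ for every state with $\Tr[\cN\Gamma]=N$ and $\Tr[(K+V)\Gamma]<\infty$. The choice $\Gamma=G_{\beta,N}$ identifies the constant, and Pinsker's inequality gives, for all such states and all $M$,
\begin{equation}\label{eq:reduction}
\tfrac12\|G_{\beta,N}-\Gamma\|_1^2\le S(\Gamma,G_{\beta,N})=\cF(\Gamma)-\cF(G_{\beta,N}).
\end{equation}
The unknown chemical potential $\mu_{\beta,N}$ has dropped out, and $M$ is at our disposal.

The Gibbs variational principle and the Golden--Thompson inequality now remove the interacting state altogether:
\begin{equation}\label{eq:GT}
\cF(G_{\beta,N})\ge-\ln\frac{\Tr e^{-K-V}}{\Tr e^{-K}}\ge-\ln\Tr[e^{-V}\Gid].
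\end{equation}
Here the second inequality is applied in each $n$-particle sector, where $V$ is bounded.

It remains to evaluate the two explicit quantities $\cF(\Gamma_{\beta,N})$ and $\Tr[e^{-V}\Gid]$. The latter can be as small as $N^{-1/6}$, because the interaction reduces the fluctuations of the condensate number from order $N_0$ to at most order $N^{5/6}$. The density fluctuations neglected in Bogoliubov theory are also of size $N^{-1/6}$ on the scale of $V$, so a Lipschitz estimate for the exponential would not suffice. We expand to first order instead. The linear term keeps the small weight of the condensate, and the remainder is of order $N^{-1/3}$.

\subsection{Organization of the article}

Sections~\ref{sec:upper} and~\ref{sec:lower} contain matching upper and lower bounds for $\cF$ in case (a). Both parts of Theorem~\ref{thm:main} are deduced in Section~\ref{sec:conclusion}. An elementary lemma on the density $g$ is proved in Appendix~\ref{app}.

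\section{Sharp upper bound for the free energy}\label{sec:upper}

In this section and the next we assume $N_0\ge N^{2/3}$. Completing the square in \eqref{eq:g}, with $L=(\beta\mu^{\mathrm{BEC}}+N_0^{-1})/\lambda_0$, we write
\begin{equation}\label{eq:tilt}
g(z)=\frac{e^{-Y_0^2/2}g_0(z)}{\Zc},\qquad Y_0=\sqrt{\lambda_0}\,(|z|^2-L),\qquad\Zc=\int_{\mathbb{C}}e^{-Y_0^2/2}g_0(z)\de z .
\end{equation}
The parameter in \eqref{eq:V} is chosen as
\begin{equation}\label{eq:M}
M=L+N-m .
\end{equation}
The contribution of the Bogoliubov modes will be expressed through the function
\begin{equation}\label{eq:D}
D(s)=\frac12\sum_{p\in\Lambda_+^*}\ln(1+2\lambda_pn_ps),\qquad s\ge0 .
\end{equation}

\begin{proposition}\label{prop:upper}
We have $\cF(\Gamma_{\beta,N})\le-\ln\Zc+D(N_0)+CN^{-1/3}$.
\end{proposition}

\subsection{Properties of the trial state}

We need one lemma for the thermal cloud and one for the condensate.

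\begin{lemma}\label{lem:Bog}
We have $\sum_{p\in\Lambda_+^*}h_p\big(|\gamma_p-n_p|+|\alpha_p|\big)\lesssim N_0N^{-1/3}$. In particular,
\begin{equation}\label{eq:mN0}
|m-N_0|\lesssim N_0N^{-1/3}\le N^{2/3}\qquad\text{and}\qquad\sum_{p\in\Lambda_+^*}(\gamma_p^2+\alpha_p^2)\lesssim N^{4/3}.
\end{equation}
\end{lemma}

\begin{proof}
On $(0,\infty)$ the function $\coth t$ decreases and $t\coth t$ increases. Since $\eps_p\ge h_p$ and $n_p+\frac12=\frac12\coth(\beta h_p/2)$, this gives
\[
\frac{h_p}{\eps_p}\Big(n_p+\frac12\Big)\le\frac12\coth\frac{\beta\eps_p}2\le n_p+\frac12 .
\]
By \eqref{eq:gammaalpha},
\[
1-\frac{w_p}{h_p}\le\frac{h_p+w_p}{h_p+2w_p}\le\frac{\gamma_p+1/2}{n_p+1/2}\le1+\frac{w_p}{h_p}\qquad\text{and}\qquad\frac{|\alpha_p|}{n_p+1/2}\le\frac{w_p}{h_p}.
\]
Hence $h_p(|\gamma_p-n_p|+|\alpha_p|)\le w_p(2n_p+1)\lesssim\hat v(p)N_0N^{-1/3}$, and we sum over $p$. The bounds \eqref{eq:mN0} follow from $h_p\ge1$, $m-N_0=\sum_{p\ne0}(n_p-\gamma_p)$ and \eqref{eq:n2}.
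\end{proof}

The definition of $m$ gives $\Tr[\cN\Gamma_{\beta,N}]=N$, and the lemma shows that $\Tr[K\Gamma_{\beta,N}]<\infty$. The next lemma is used in Section~\ref{sec:lower} and proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:cond}
We have
\begin{equation}
\int_{\mathbb{C}}\big||z|^2-N_0\big|\,g(z)\de z\lesssim N^{5/6},\qquad\int_{\mathbb{C}}|Y_0|\,g(z)\de z\lesssim1,\qquad\Zc\gtrsim N^{-1/6}.
\end{equation}
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:upper}}

\subsubsection*{Bound for the energy}
In the state $\omega_z=|z\rangle\langle z|\otimes\GB(z)$, the operators $c_p=a_p-z\delta_{p,0}$ are centered and obey Wick's rule. Their two-point functions are those in \eqref{eq:twopoint}, with $\gamma_0=\alpha_0=0$. By \eqref{eq:M},
\[
\varrho_p-M\delta_{p,0}=(|z|^2-L)\delta_{p,0}+\big(\bar zc_p+zc_{-p}^*\big)+\Big(\sum_kc_k^*c_{k+p}-(N-m)\delta_{p,0}\Big).
\]
The last two terms have expectation zero. So does their product, which is odd in the $c_p$ and $c_p^*$. Wick's rule therefore yields
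\[
\Tr\big[|\varrho_p-M\delta_{p,0}|^2\omega_z\big]=(|z|^2-L)^2\delta_{p,0}+|z|^2(1+2\gamma_p+2\alpha_p)+\sum_k\big[\gamma_{k+p}(1+\gamma_k)+\alpha_k\alpha_{k+p}\big].
\]
By the Cauchy--Schwarz inequality and \eqref{eq:mN0}, the sum over $k$ is $O(N^{4/3})$ uniformly in $p$. Integration against $g$ turns $|z|^2$ into $m$ in the middle term. By \eqref{eq:mN0} again,
\[
m(1+2\gamma_p+2\alpha_p)=2N_0(\gamma_p+\alpha_p)+O(N^{4/3}).
\]
We multiply by $\lambda_p/2$, sum over $p$ and use $\lambda_pN_0=\beta w_p$. The result is
\begin{equation}\label{eq:energy}
\Tr[V\Gamma_{\beta,N}]\le\frac12\int_{\mathbb{C}}Y_0^2\,g(z)\de z+\beta\sum_{p\in\Lambda_+^*}w_p(\gamma_p+\alpha_p)+CN^{-1/3}.
\end{equation}

\subsubsection*{Bound for the entropy}
We apply \eqref{eq:mono} to the mixtures \eqref{eq:Gamma} and \eqref{eq:idealmix}. With \eqref{eq:tilt}, this gives
\begin{equation}\label{eq:entropy}
S(\Gamma_{\beta,N},\Gid)\le-\ln\Zc-\frac12\int_{\mathbb{C}}Y_0^2\,g(z)\de z+\int_{\mathbb{C}}S(\GB(z),\Gid_+)\,g(z)\de z .
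\end{equation}
The last relative entropy is that of two Gibbs states. It equals the logarithm of the ratio of their partition functions minus $\beta$ times the expected difference of the Hamiltonians. By \eqref{eq:HBog}--\eqref{eq:twopoint},
\begin{equation}\label{eq:entropyBog}
S(\GB(z),\Gid_+)+\beta\sum_{p\in\Lambda_+^*}w_p(\gamma_p+\alpha_p)=\beta E_0+\sum_{p\in\Lambda_+^*}\ln\frac{1-e^{-\beta\eps_p}}{1-e^{-\beta h_p}}\le\sum_{p\in\Lambda_+^*}\ln\frac{\eps_p}{h_p}.
\end{equation}
The inequality holds because $E_0\le0$ and $(1-e^{-t})/t$ is decreasing.

\subsubsection*{Final upper bound}
From $\coth t\ge1/t$ we get $h_p^{-1}\le\beta(n_p+\frac12)$, and hence
\[
\ln\frac{\eps_p}{h_p}=\frac12\ln\Big(1+\frac{2w_p}{h_p}\Big)\le\frac12\ln(1+2\lambda_pn_pN_0)+\frac{\beta w_p}2 .
\]
The right side of \eqref{eq:entropyBog} is thus at most $D(N_0)+CN^{-2/3}$. Adding \eqref{eq:energy} and \eqref{eq:entropy} proves Proposition~\ref{prop:upper}. \qed

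\section{Sharp lower bound for the free energy}\label{sec:lower}

\begin{proposition}\label{prop:lower}
We have $\cF(G_{\beta,N})\ge-\ln\Zc+D(N_0)-CN^{-1/6}$.
\end{proposition}

By \eqref{eq:GT}, this is a statement about the ideal gas. It suffices to prove
\begin{equation}\label{eq:goal}
\Tr[e^{-V}\Gid]\le\Zc\,e^{-D(N_0)}\big(1+CN^{-1/6}\big).
\end{equation}

\subsection{Expansion around the condensate}

Let $u=(u_p)_{p\in\Lambda^*}$ be independent, circularly symmetric complex Gaussian variables with $\E|u_p|^2=n_p$. We write $z=u_0$, which has the density $g_0$. In this section $\|\cdot\|$ is the norm of $\ell^2(\Lambda^*)$. Since $\E\|u\|^2=N$, there is almost surely a normalized coherent state $\Omega_u\in\mathscr{F}$ with $a_p\Omega_u=u_p\Omega_u$ for all $p$. We have
\begin{equation}\label{eq:P}
\Gid=\E\,|\Omega_u\rangle\langle\Omega_u|,
\end{equation}
because the matrix elements of both sides in the occupation number basis factorize over the modes, and the factors agree by \eqref{eq:onemode}. Denote the expectation in $\Omega_u$ by $\langle\cdot\rangle_u$. Normal ordering gives
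\begin{equation}\label{eq:coh}
\langle\varrho_p\rangle_u=\sum_k\bar u_ku_{k+p},\qquad\big\langle|\varrho_p-\langle\varrho_p\rangle_u|^2\big\rangle_u=\|u\|^2 .
\end{equation}

Put $X_p=\sqrt{\lambda_p}\,(\varrho_p-M\delta_{p,0})$. Then $X=(X_p)$ is an $\ell^2(\Lambda^*)$-valued function of the particle positions, and $e^{-V}=f(X)$ with $f(\xi)=e^{-\|\xi\|^2/2}$. We separate the terms in $\langle X\rangle_u$ that contain the condensate. By \eqref{eq:M} and \eqref{eq:coh}, $\langle X\rangle_u=Y+R$, where $Y_0$ is given by \eqref{eq:tilt} and
\begin{align}
Y_p&=\sqrt{\lambda_p}\,\big(\bar zu_p+z\bar u_{-p}\big),&&p\in\Lambda_+^*,\\
R_p&=\sqrt{\lambda_p}\,\Big(\sum_{k\ne0,-p}\bar u_ku_{k+p}-(N-m)\delta_{p,0}\Big),&&p\in\Lambda^* .
\end{align}
Note that $R$ is independent of $z$. Wick's rule, the Cauchy--Schwarz inequality, \eqref{eq:n2} and \eqref{eq:mN0} show that
\begin{equation}\label{eq:R}
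\E\|R\|^2=\sum_{p\in\Lambda^*}\lambda_p\sum_{k\ne0,-p}n_kn_{k+p}+\lambda_0(m-N_0)^2\lesssim N^{-1/3}.
\end{equation}

The second derivative of $f$ at $\xi$ in the direction $\eta$ is $\big((\operatorname{Re}\langle\xi,\eta\rangle)^2-\|\eta\|^2\big)f(\xi)$. This is at most $\|\eta\|^2$, since $\|\xi\|^2f(\xi)\le1$. Taylor's formula therefore gives, pointwise in the particle positions,
\[
f(X)\le f(Y)\big(1-\operatorname{Re}\langle Y,X-Y\rangle\big)+\tfrac12\|X-Y\|^2 .
\]
We take the expectation in $\Omega_u$. By \eqref{eq:coh}, $\langle\|X-Y\|^2\rangle_u=\|R\|^2+\|u\|^2\sum_p\lambda_p$. Averaging over $u$ and using \eqref{eq:P} and \eqref{eq:R}, we arrive at
\begin{equation}\label{eq:Taylor}
\Tr[e^{-V}\Gid]\le\E f(Y)+\E\big[f(Y)\|Y\|\,\|R\|\big]+CN^{-1/3}.
\end{equation}

\subsection{Final lower bound}

The first term in \eqref{eq:Taylor} is a Gaussian integral. Given $z$, the variables $Y_p=\overline{Y_{-p}}$ with $p\ne0$ are independent for different pairs $\{p,-p\}$, and they are circularly symmetric Gaussians of variance $2\lambda_pn_p|z|^2$. Each pair contributes the factor $\E[e^{-|Y_p|^2}\,|\,z]=(1+2\lambda_pn_p|z|^2)^{-1}$. With \eqref{eq:tilt} and \eqref{eq:D}, we find
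\[
\E f(Y)=\Zc\int_{\mathbb{C}}e^{-D(|z|^2)}g(z)\de z .
\]
We have $D(0)=0$ and $0\le D'\le\sum_{p\ne0}\lambda_pn_p\lesssim N^{-1}$. Hence $D(N_0)\lesssim1$, and the first bound in Lemma~\ref{lem:cond} implies
\begin{equation}\label{eq:main}
\E f(Y)\le\Zc\big(e^{-D(N_0)}+CN^{-1/6}\big).
\end{equation}

For the second term, let $t^2=\sum_{p\ne0}|Y_p|^2$. From $\|Y\|\le|Y_0|+t$ and $te^{-t^2/2}\le1$ we get $f(Y)\|Y\|\le(1+|Y_0|)e^{-Y_0^2/2}$. The right side depends only on $z$, so it is independent of $R$. The second bound in Lemma~\ref{lem:cond} and \eqref{eq:R} give
\begin{equation}\label{eq:linear}
\E\big[f(Y)\|Y\|\,\|R\|\big]\le\Zc\int_{\mathbb{C}}(1+|Y_0|)\,g(z)\de z\;\,\E\|R\|\lesssim\Zc N^{-1/6}.
\end{equation}

Finally, the remainder in \eqref{eq:Taylor} satisfies $N^{-1/3}\lesssim\Zc N^{-1/6}$ by the third bound in Lemma~\ref{lem:cond}. Together with \eqref{eq:main}, \eqref{eq:linear} and $D(N_0)\lesssim1$, this proves \eqref{eq:goal} and Proposition~\ref{prop:lower}. \qed

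\section{Trace norm bound for the Gibbs state}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $N_0\ge N^{2/3}$, we insert Propositions~\ref{prop:upper} and~\ref{prop:lower} into \eqref{eq:reduction} and obtain
\[
\tfrac12\|G_{\beta,N}-\Gamma_{\beta,N}\|_1^2\le\cF(\Gamma_{\beta,N})-\cF(G_{\beta,N})\lesssim N^{-1/6}.
\]
This is part (a).

If $N_0<N^{2/3}$, we use \eqref{eq:reduction} with $M=N$ and $\Gamma=\Gid$. Now $\sum_{k\in\Lambda^*}n_k^2\lesssim N^{4/3}$ by \eqref{eq:n2}, with the zero mode included. Since $\cF(G_{\beta,N})\ge0$, Wick's rule and the Cauchy--Schwarz inequality give
\[
\tfrac12\|G_{\beta,N}-\Gid\|_1^2\le\Tr[V\Gid]=\frac12\sum_{p\in\Lambda^*}\lambda_p\sum_{k\in\Lambda^*}n_{k+p}(1+n_k)\lesssim N^{-1/3}.
\]
This is part (b).
\end{proof}

\appendix

\section{Properties of the condensate distribution}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
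Under $g$, the variable $s=|z|^2$ has a density $q\propto e^{-U}$ on $[0,\infty)$, where
\[
U'(s)=\lambda_0(s-m)+\tau,\qquad\tau=\lambda_0(m-L)+N_0^{-1}.
\]
We write $\langle\cdot\rangle$ for averages with respect to $q$. The mean of $s$ is $m$, and we denote its variance by $\sigma^2$. Integrating $s^jU'q=-s^jq'$ by parts for $j=0,1,2$ gives
\begin{equation}\label{eq:ibp}
\tau=q(0)\ge0,\qquad\lambda_0\sigma^2+\tau m=1,\qquad\lambda_0\big(\langle s^3\rangle-m\langle s^2\rangle\big)+\tau\langle s^2\rangle=2m .
\end{equation}
The first two relations imply $\sigma\le\lambda_0^{-1/2}\lesssim N^{5/6}$. With \eqref{eq:mN0} we conclude that
\[
\langle|s-N_0|\rangle\le\sigma+|m-N_0|\lesssim N^{5/6},
\]
which is the first claim.

The Cauchy--Schwarz inequality gives $\langle s^3\rangle\ge\langle s^2\rangle^2/m$. Inserting this into the third relation in \eqref{eq:ibp} and using the second, we get
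\[
2m\ge\frac{\langle s^2\rangle}m\,(\lambda_0\sigma^2+\tau m)=\frac{\langle s^2\rangle}m .
\]
Hence $\sigma\le m$, a familiar property of log-concave densities on the half-line. The definition of $\tau$ and the second relation in \eqref{eq:ibp} now locate $L$:
\[
|L-m|=\Big|\frac{m-N_0}{\lambda_0mN_0}+\frac{\sigma^2}m\Big|\lesssim\frac{N^{4/3}}{N_0}+\sigma\lesssim N^{5/6}.
\]
Here we used \eqref{eq:mN0} and $N_0\ge N^{2/3}$. It follows that $|L-N_0|\lesssim N^{5/6}$, and so $\sqrt{\lambda_0}\,\langle|s-L|\rangle\lesssim1$. This is the second claim.

For the third claim, we restrict the integral
\[
\Zc=\frac1{N_0}\int_0^\infty\exp\Big(-\frac s{N_0}-\frac{\lambda_0}2(s-L)^2\Big)\de s
\]
to $N_0\le s\le N_0(1+N^{-1/6})$. On this interval $s/N_0\le2$ and $|s-L|\lesssim N^{5/6}$, so the exponent is bounded. Therefore $\Zc\gtrsim N^{-1/6}$.
\end{proof}

\end{document}
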